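\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ \ }

\title[The based ring of a two-sided cell]{The based ring of the two-sided cell with $a$-value 3 in type $\tilde B_3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the two-sided cell of type $\tilde B_3$ attached to the unipotent class $(2,2,2)$ of $Sp_6(\C)$. Qiu and Xi proved that $J_{\Gamma\cap\Gamma^{-1}}\cong\Rep O_3(\C)$ for every left cell $\Gamma$ in $D$, and that Lusztig's conjecture on based rings fails for $D$. We deduce both results from a length inequality and the symmetry of the structure constants.
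\end{abstract}

\maketitle

This note is about the based ring $J_D$ of the two-sided cell $D$ attached to the unipotent class of $Sp_6(\C)$ with Jordan blocks $(2,2,2)$. Qiu and Xi [QX1] proved that $J_{\Gamma\cap\Gamma^{-1}}$ is the representation ring of $O_3(\C)$ for each left cell $\Gamma\subset D$, and that $J_D$ does not have the form conjectured by Lusztig. We give a short proof of both statements (Theorems 3.1 and 4.1). The second is obtained with no assumption on bases or duality.

The idea is to multiply by an element that behaves like the two-dimensional representation of $SL_2(\C)$. Lengths determine the matrix of this operator above the diagonal, parity makes the diagonal zero, and symmetry gives the rest. This replaces the explicit Hecke algebra computations of [QX1]. A comparison of two ideals then replaces the four cases of [QX1, section 4].

Section 1 collects the general theory that we use and proves the length inequality. Section 2 determines one right cell of $D$. Section 3 computes the rings $J_{\Gamma\cap\Gamma^{-1}}$, and section 4 disproves the conjecture for $D$.

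As reported in [QX1], the failure of the conjecture was first noticed by Bezrukavnikov, on the basis of work of Losev and Panin. Bezrukavnikov, Dawydiak and Dobrovolska [BDD] treated the example independently, and the whole ring $J_D$ is described in [QX2]. The cells of type $\tilde B_3$ were found by Du [D]; we reprove the small part that we need. The elements $u_k$ and $w$ below are those of [QX1]. The proof of the length inequality is the familiar passage to the $0$-Hecke algebra, and Clebsch--Gordan rules in based rings are known from dihedral groups and subregular cells [Xu]. The idea of testing the conjecture by asking whether one gets matrix algebras appears in [BDD, Remark 5].

\section{Affine Hecke algebras and based rings}

The facts in 1.2 and 1.3 are standard. See [KL], [L1], [L2], [L4, Chapters 14, 15, 18], and [X, Chapter 1] for extended groups.

\head{1.1. Notation} Let $W=\Omega\ltimes W'$ be an extended affine Weyl group, where $(W',S)$ is an affine Weyl group and $\Omega$ consists of the elements of length $0$. Write $L(x)$ and $R(x)$ for the left and right descent sets of $x$. If $l(xy)=l(x)+l(y)$, we call $x$ a \emph{prefix} of $xy$.

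The Hecke algebra over $\Z[v,v^{-1}]$ has the standard basis $T_x$, with $(T_s-v)(T_s+v^{-1})=0$, and the Kazhdan--Lusztig basis
$$C_x\in T_x+\sum_{y<x}v^{-1}\Z[v^{-1}]\,T_y.$$
For $y<x$ let $\tilde\mu(x,y)=\tilde\mu(y,x)$ be the coefficient of $v^{-1}T_y$ in $C_x$; for other pairs put $\tilde\mu=0$. Let $a$ be Lusztig's $a$-function and $\gamma_{x,y,z}$ the coefficient of $v^{a(z)}C_z$ in $C_xC_y$.

\head{1.2. Cells}

(a) If $x\le_R y$ then $a(x)\ge a(y)$, and equality implies $x\sim_R y$. The same holds for $\le_L$. The set $R(x)$ is constant on left cells and $L(x)$ is constant on right cells.

(b) If $l(xy)=l(x)+l(y)$, then $xy\le_R x$ and $xy\le_L y$.

(c) If $\tilde\mu(x,y)\ne0$ and $R(x)\not\subset R(y)$, then $x\le_R y$. Also $\tilde\mu(x,xs)=1$ for $s\in S$.

(d) Let $s,s'\in S$ with $ss'$ of order 3. If $R(x)$ contains exactly one of $s,s'$, then exactly one of $xs,xs'$ has the same property; call it $x^\star$. For two such elements, $\tilde\mu(x,y)=\tilde\mu(x^\star,y^\star)$ [KL, Theorem 4.2].

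(e) The longest element of a finite standard parabolic subgroup is a distinguished involution, and its $a$-value is its length.

(f) A left cell and a right cell in the same two-sided cell intersect.

\head{1.3. Based rings} The based ring $J_c$ of a two-sided cell $c$ has the $\Z$-basis $t_x$, $x\in c$, and the associative product $t_xt_y=\sum_z\gamma_{x,y,z}t_z$. Let $\ip{\ }{\ }$ be the form for which the $t_x$ are orthonormal, and put $t_x^*=t_{x^{-1}}$.

(a) All $\gamma_{x,y,z}$ are nonnegative. We have $t_xt_y\ne0$ if and only if $x\sim_L y^{-1}$. If $t_z$ occurs in $t_xt_y$, then $x\sim_R z\sim_L y$.

(b) The map $*$ is an anti-automorphism, and
$\ip{h_1h_2}{h_3}=\ip{h_2}{h_1^*h_3}=\ip{h_1}{h_3h_2^*}$.

(c) Each left cell $\Gamma$ contains a unique distinguished involution $\delta$, and $t_xt_\delta=t_x$ for $x\in\Gamma$. Hence $\ip{t_x^*t_x}{t_\delta}=1$ for $x\in\Gamma$, and the ring $J_{\Gamma\cap\Gamma^{-1}}=t_\delta J_ct_\delta$ has the basis $t_x$, $x\in\Gamma\cap\Gamma^{-1}$.

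(d) For $\omega\in\Omega$ we have $\gamma_{\omega x,y,\omega z}=\gamma_{x,y,z}=\gamma_{x,y\omega,z\omega}$. If $\gamma_{x,y,z}\ne0$, then $z\in xyW'$.

\head{1.4. A length inequality} Let $\circ$ be the Demazure product on $W$. It is the associative product for which $x\circ s$ is the longer of $x$ and $xs$ when $s\in S$, and $x\circ\omega=x\omega$ when $\omega\in\Omega$. Note that $x$ is a prefix of $x\circ y$.

\head{Lemma 1.5.} {\it If $\gamma_{x,y,z}\ne0$, then $l(z)\le l(x)+l(y)-a(z)$. If $l(z)=l(x)+l(y)-a(z)$, then $\gamma_{x,y,z}$ is $1$ when $z=x\circ y$ and $0$ otherwise.}

\begin{proof}
Give $v^iT_z$ the weight $i+l(z)$. The product $T_xT_s$ is $T_{xs}$ if $xs>x$, and $vT_x-v^{-1}T_x+T_{xs}$ if $xs<x$. By induction on $l(y)$, the product $T_xT_y$ is one monomial $v^jT_{x\circ y}$ of weight $l(x)+l(y)$ plus terms of lower weight. Since $C_z$ is $T_z$ plus terms of lower weight, it follows that
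$$C_xC_y\in v^{\,l(x)+l(y)-l(x\circ y)}C_{x\circ y}+\sum_{i+l(z)<l(x)+l(y)}\Z\,v^iC_z.$$
Now take the coefficient of $v^{a(z)}C_z$.
\end{proof}

\head{1.6. Lusztig's conjecture} Let $W$ be attached to a simply connected simple complex group $G$. By [L3], the two-sided cells $c$ correspond bijectively to the unipotent classes of $G$, and the $a$-value of $c$ is the dimension of the corresponding Springer fibre. Let $F$ be a maximal reductive subgroup of the centralizer of an element of the class. For a finite set $Y$ with an algebraic $F$-action, the Grothendieck group $K_F(Y\times Y)$ of equivariant vector bundles is a ring under
$$(V\cdot V')_{(y,y')}=\bigoplus_{y''\in Y}V_{(y,y'')}\otimes V'_{(y'',y')}.$$
The conjecture [L3, 10.5] asserts that for some $Y$ there is a ring isomorphism $J_c\cong K_F(Y\times Y)$ which matches the $t_x$ with the irreducible bundles and is compatible with duality.

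\section{A right cell in the extended affine Weyl group of type $\tilde B_3$}

\head{2.1. The group} From now on $G=Sp_6(\C)$. Then $S=\{s_0,s_1,s_2,s_3\}$, where $s_0,s_1,s_3$ commute, $s_0s_2$ and $s_1s_2$ have order 3, and $s_2s_3$ has order 4. We have $\Omega=\{e,\tau\}$, and conjugation by $\tau$ exchanges $s_0,s_1$ and fixes $s_2,s_3$. We abbreviate $s_i$ to $i$ in words.

The class $(2,2,2)$ is the only one whose Springer fibre has dimension 3. So its cell is $D=\{x\in W\mid a(x)=3\}$. Its group $F$ is $O_3(\C)=\{\pm1\}\times SO_3(\C)$. Put
$$d=013,\qquad p=121,\qquad u_k=d\,(2013)^k=(0132)^k\,d\quad(k\ge0).$$
By 1.2(e), $d$ and $p$ are distinguished involutions in $D$. Let $\Gamma_d$ and $\Gamma_p$ be their left cells, and let $\Phi=\Gamma_d^{-1}$ be the right cell of $d$.

\head{2.2. Descent sets} The group $W'$ acts on $\mathbb R^3$ as follows: $s_1$ exchanges $\xi_1,\xi_2$; $s_2$ exchanges $\xi_2,\xi_3$; $s_3$ changes the sign of $\xi_3$; and $s_0(\xi)=(6-\xi_2,6-\xi_1,\xi_3)$. The point $o=(3,2,1)$ lies in the fundamental alcove. So for $\xi=x^{-1}o$, the reflections $s_0,s_1,s_2,s_3$ belong to $R(x)$ exactly when, respectively,
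$$\xi_1+\xi_2>6,\qquad \xi_1<\xi_2,\qquad \xi_2<\xi_3,\qquad \xi_3<0.$$
Put $r=3k+1$. Induction on $k$ gives $u_k^{-1}o=(3,r+3,-r)$, and each further row of the following table comes from an earlier row by one reflection.
$$\begin{array}{l|l|l|l}
y&(u_ky)^{-1}o&R(u_ky)&ys\ \text{ for }s\notin R(u_ky)\\ \hline
e&(3,\ r+3,\ -r)&0,1,3&2\\
2&(3,\ -r,\ r+3)&2&20,\ \ 21,\ \ 23\\
23&(3,\ -r,\ -r-3)&3&203,\ \ 213,\ \ \underline{232}\\
21&(-r,\ 3,\ r+3)&1,2&210,\ \ 213\\
210&(3,\ r+6,\ r+3)&0,1&\underline{2102},\ \ 2013\\
213&(-r,\ 3,\ -r-3)&1,3&2013,\ \ 2132\\
2132&(-r,\ -r-3,\ 3)&2&21320,\ \ \underline{232}12,\ \ \underline{21323}\\
21320&(r+9,\ r+6,\ 3)&0&\underline{232}120,\ \ 201320,\ \ \underline{21323}0
\end{array}$$
The words in the last column have been rewritten by braid relations. Every step increases the length, so $l(u_ky)=4k+3+l(y)$.

Let $P$ consist of the eight elements $y$ in the table and their conjugates under $\tau$. Since $\tau$ commutes with $u_k$, the rows for the conjugates are obtained by exchanging $0$ and $1$.

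\head{Lemma 2.3.} {\it {\rm(a)} $\Phi=\{\tau^iu_ky\mid i\in\{0,1\},\ k\ge0,\ y\in P\}$.

{\rm(b)} $\Phi\cap\Gamma_d=\{\tau^iu_k\}$ and $\Phi\cap\Gamma_p=\{\tau^iu_k21\}$, where $i\in\{0,1\}$, $k\ge0$.

{\rm(c)} Up to conjugation by $\tau$, every left cell in $D$ contains one of
$$d,\ \ d2,\ \ d23,\qquad p,\ \ p0,\ \ p3,\ \ p32,\ \ p320.$$
The last five lie in the right cell of $p$, and $py'\sim_L d21y'$ for each such element $py'$.}

\begin{proof}
(a) For the pair $\{s_1,s_2\}$ the table gives $u_k^\star=u_k2$ and $(u_k210)^\star=u_k20$. By 1.2(d),
$$\tilde\mu(u_k,u_k210)=\tilde\mu(u_k2,u_k20)=1,\qquad
\tilde\mu(u_k20,u_{k+1}2)=\tilde\mu(u_k210,u_{k+1})=1.$$
Hence, by 1.2(b),(c),
$$u_k\le_R u_k210\le_R u_k20\le_R u_{k+1}2\le_R u_{k+1}\le_R u_k,$$
and all $u_k$ lie in $\Phi$. Each $u_ky$ with $y\in P$ has the prefix $u_k$ and is a prefix of $u_{k+2}$ (use $213202=201320$), so it lies in $\Phi$ too.

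Conversely, let $x\in\Phi\cap W'$. As $L(x)=\{s_0,s_1,s_3\}$, we can reach $x$ from $d$ by multiplying on the right by simple reflections, increasing the length each time. All intermediate elements have $a$-value 3. In the last column of the table, an entry without underlining leads to an element $u_ky$ or $u_{k+1}y$ with $y\in P$. The underlined words lead to
$$u_k232=\cdots3232,\qquad u_k21323=\cdots2323,\qquad u_k2102=\cdots012102.$$
These end in the longest element of $\langle s_2,s_3\rangle$ or of $\langle s_0,s_1,s_2\rangle$, so they have $a\ge4$ and cannot be prefixes of $x$. Thus $x$ has the stated form. Finally, $\tau\Phi=\Phi\tau=\Phi$, because $\tau$ commutes with $d$.

(b), (c) We have $\tau^iu_ky=\tau^i(0132)^k\cdot dy$ with lengths adding, so $\tau^iu_ky\sim_L dy$ by 1.2(a),(b). If $y=21y'$ is in the table, then $dy=03\cdot py'$ with lengths adding. This gives $3=a(p)\le a(py')\le a(dy)=3$, and so $dy\sim_L py'\sim_R p$. Now (c) follows from 1.2(f). So does (b), once we note that $R(u_ky)$ equals $R(d)$ only for $y=e$, and equals $R(p)$ only for $y=21$.
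\end{proof}

\section{The based ring of $D$, I: the rings $J_{\Gamma\cap\Gamma^{-1}}$}

Let $\mathcal R$ be the representation ring of $\{\pm1\}\times SL_2(\C)$. It has the basis $\epsilon^iV(n)$ with $i\in\{0,1\}$ and $n\ge0$, where $\epsilon$ is the sign character and $V(n)$ has highest weight $n$. With $V(-1)=0$,
$$V(n)V(1)=V(n-1)+V(n+1).$$
So $\mathcal R$ is a polynomial ring in $V(1)$ over $\Z[\epsilon]$. Its subring $\Rep O_3(\C)$ is spanned by the $\epsilon^iV(2k)$, and is the polynomial ring in $V(1)^2$ over $\Z[\epsilon]$.

\head{Theorem 3.1.} {\it For every left cell $\Gamma$ in $D$ there is a unique bijection $\Gamma\cap\Gamma^{-1}\to\Irr O_3(\C)$ whose linear extension is a ring isomorphism
$J_{\Gamma\cap\Gamma^{-1}}\to\Rep O_3(\C)$.}

\medskip
Uniqueness is immediate. Among the irreducible representations, $\epsilon$ is the only nontrivial one whose square is trivial, and $V(2)$ is the only one that is one of exactly three constituents of its own square. These two generate the ring. We prove existence for $\Gamma_d$ in 3.2, for $\Gamma_p$ in 3.3, and for the other left cells in 3.4.

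For $x\in D$ put $|x|=l(x)-3$. Lemma 1.5 then reads as follows.

\medskip
$(\dagger)$\quad If $t_z$ occurs in $t_xt_y$, then $|z|\le|x|+|y|$. If $|z|=|x|+|y|$, its coefficient is $1$ when $z=x\circ y$ and $0$ otherwise.

\head{3.2. The left cell of $d$} Put $A=t_dJ_Dt_d$, $M=t_dJ_Dt_p$, and
$$z_{2k}=u_k,\qquad z_{2k+1}=u_k21,\qquad\text{so that }|z_n|=2n.$$
By Lemma 2.3(b), the $t_{\tau^iz_n}$ form a basis of $A$ for even $n$ and of $M$ for odd $n$. Define an additive bijection
$$\pi:A\oplus M\to\mathcal R,\qquad t_{\tau^iz_n}\mapsto\epsilon^iV(n).$$
Let $w=z_1=d21=03p$ and $g=t_w\in M$.

\head{Claim 1.} {\it We have $\pi(hm)=\pi(h)\pi(m)$ for $h\in A$ and $m\in A\oplus M$, and $\pi(gg^*)=V(1)^2$.}

\begin{proof}
Put $X=g+g^*$. By 1.3(a), $t_{z_n}X$ equals $t_{z_n}g\in M$ for even $n$, and $t_{z_n}g^*\in A$ for odd $n$. By 1.3(d) it is therefore a combination of the $t_{z_j}$ with $j-n$ odd. Since $|w|=2$, $(\dagger)$ shows that only $j\le n+1$ can occur. The coefficient of $t_{z_{n+1}}$ is $1$, because
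$$u_k\circ w=u_k\circ d\circ21=u_k21,\qquad u_k21\circ w^{-1}=u_k21\circ p\circ03=u_{k+1}.$$
As $X^*=X$, the matrix $\ip{t_{z_n}X}{t_{z_j}}$ is symmetric by 1.3(b). Hence
\begin{equation}
t_{z_n}X=t_{z_{n-1}}+t_{z_{n+1}}\qquad(t_{z_{-1}}=0).
\end{equation}

Let $\eta=t_{\tau d}$. By 1.3(d), $\eta t_x=t_{\tau x}$ for $x\in\Phi$, and $t_x\eta=t_{x\tau}=t_{\tau x}$ for $x=\tau^iu_k$. Together with (1), this gives
$$\pi(mX)=\pi(m)V(1)\quad(m\in A\oplus M),\qquad \pi(h\eta)=\pi(h)\epsilon\quad(h\in A).$$
These identities prove the first assertion for $m=t_dX^j$ and $m=\eta X^j$. Such elements span $A\oplus M$, since their images $V(1)^j$ and $\epsilon V(1)^j$ span $\mathcal R$. The second assertion follows from $gg^*=gX$.
\end{proof}

In particular $\tau^iu_k\mapsto\epsilon^iV(2k)$ gives a ring isomorphism $A\cong\Rep O_3(\C)$, which is Theorem 3.1 for $\Gamma_d$. Since $\pi(g)=V(1)$, we also get:

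\medskip
(a) The map $A\to M$, $h\mapsto hg$, is bijective.

\head{3.3. The left cell of $p$} Put $B=t_pJ_Dt_p$ and $m_{i,k}=t_{\tau^iz_{2k+1}}$, with $m_{i,-1}=0$.

\head{Claim 2.} {\it The basis elements of $B$ can be labelled $b_{i,k}$ $(i\in\{0,1\},\ k\ge0)$ so that $g^*m_{i,k}=b_{i,k}+b_{i,k+1}$. The map $\theta:B\to A$, $b_{i,k}\mapsto t_{\tau^iu_k}$, is a ring isomorphism.}

\begin{proof}
By Claim 1, $gg^*m_{i,k}=m_{i,k-1}+2m_{i,k}+m_{i,k+1}$. So
$$\ip{g^*m_{i,k}}{g^*m_{i',k'}}=\ip{gg^*m_{i,k}}{m_{i',k'}}$$
is $2$ if $(i,k)=(i',k')$, is $1$ if $i=i'$ and $k'=k\pm1$, and is $0$ otherwise. The coefficients of $g^*m_{i,k}$ are nonnegative integers. Therefore each $g^*m_{i,k}$ is a sum of two distinct basis elements, consecutive ones share exactly one, and no others share any. This gives $g^*m_{i,k}=b_{i,k}+b_{i,k+1}$ with all $b_{i,k}$ distinct. Every basis element $b$ of $B$ appears: $gb\ne0$ by 1.3(a), so $\ip{b}{g^*m_{i,k}}=\ip{gb}{m_{i,k}}\ne0$ for some $i,k$.

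By 1.3(b) and Claim 1,
\begin{equation}
gb_{i,k}=m_{i,k-1}+m_{i,k}=t_{\tau^iu_k}\,g.
\end{equation}
Thus $gb=\theta(b)g$ for all $b\in B$. Then $\theta(bb')g=gbb'=\theta(b)\theta(b')g$, and 3.2(a) shows that $\theta$ is multiplicative.
\end{proof}

This proves Theorem 3.1 for $\Gamma_p$. Write $b_{0,k}=t_{x_k}$. By 1.3(d), the $x_k$ are exactly the elements of $\Gamma_p\cap\Gamma_p^{-1}$ in $W'$. As $\theta$ preserves units, $x_0=p$. From (2), $(\dagger)$ and Claim 2 we get
\begin{equation}
|x_k|\ge|z_{2k+1}|-|w|=4k,\qquad g^*g=t_p+t_{x_1}.
\end{equation}

\head{3.4. The other left cells} Let $x$ be one of the eight elements in Lemma 2.3(c). Let $\delta_0\in\{d,p\}$ be the distinguished involution in its right cell.

\head{Claim 3.} {\it We have $t_xt_x^*=t_{\delta_0}$.}

\begin{proof}
The product lies in $A$ or $B$, and contains $t_{\delta_0}$ with coefficient 1. It involves only elements $z\in W'$ with $|z|\le2|x|\le6$. By 3.2 and (3),
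$$t_xt_x^*=t_{\delta_0}+\kappa\,t_z,\qquad\text{where $z$ is $u_1$ or $x_1$, and }|z|\ge4.$$
If $|x|\le1$, then $\kappa=0$ by $(\dagger)$.

If $|x|=2$, then $x$ is $d23$ or $p32$, and $\kappa\ne0$ would force $z=x\circ x^{-1}$. But $x\circ x^{-1}$ has the prefix $d232=01\cdot3232$ or $p323=21\cdot2323$, so its $a$-value is at least 4. Hence $\kappa=0$.

Finally let $x=p320$, so that $R(x)=R(d21320)=\{s_0\}$. The nonzero product $gt_x$ involves only elements of $\Phi\cap W'$ with this descent set. These are the $u_k21320$, and $|u_k21320|=4k+5$. Since $|w|+|x|=5$, $(\dagger)$ gives $gt_x=t_{d21320}$. By (3),
$$1=\ip{gt_x}{gt_x}=\ip{g^*g}{t_xt_x^*}=1+\kappa.\qedhere$$
\end{proof}

Let $\delta$ be the distinguished involution in the left cell of $x$. The element $t_x^*t_x$ contains $t_\delta$, and $\ip{t_x^*t_x}{t_x^*t_x}=\ip{t_xt_x^*}{t_xt_x^*}=1$. So $t_x^*t_x=t_\delta$. The maps $h\mapsto t_xht_x^*$ and $h\mapsto t_x^*ht_x$ are therefore mutually inverse ring isomorphisms between $t_\delta J_Dt_\delta$ and $t_{\delta_0}J_Dt_{\delta_0}$. Both have nonnegative integer matrices, so they match the bases. Conjugation by $\tau$ is also an automorphism of $J_D$ that preserves its basis. By Lemma 2.3(c), Theorem 3.1 now follows from the cases $\Gamma_d$ and $\Gamma_p$. \qed

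\section{The based ring of $D$, II: Lusztig's conjecture}

From section 3 we use only 3.2. Recall that $F=O_3(\C)$.

\head{Theorem 4.1.} {\it There is no finite $F$-set $Y$ for which the rings $J_D\otimes\C$ and $K_F(Y\times Y)\otimes\C$ are isomorphic. In particular, the conjecture in {\rm1.6} is false for $D$.}

\medskip
We show in 4.2 that every ring $\Lambda=K_F(Y\times Y)\otimes\C$ has the following property, and in 4.3 that $J_D\otimes\C$ does not.

\medskip
(a) For all idempotents $f,f'\in\Lambda$, the ideal $f\Lambda f'\Lambda f$ of $f\Lambda f$ equals its square.

\head{4.2. The rings $K_F(Y\times Y)$} The connected group $SO_3(\C)$ acts trivially on $Y$, so
$$K_F(Y\times Y)=\Rep SO_3(\C)\otimes K_{\{\pm1\}}(Y\times Y).$$
Let $\sigma=-1\in F$. Send a $\{\pm1\}$-bundle to two matrices: the dimensions of its stalks on $Y\times Y$, and the traces of $\sigma$ on its stalks on $Y^\sigma\times Y^\sigma$. This defines a homomorphism
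$$K_{\{\pm1\}}(Y\times Y)\otimes\C\to\End(\C^Y)^\sigma\times\End(\C^{Y^\sigma}).$$
It is bijective, because a two-element orbit in $Y\times Y$ carries one irreducible bundle, and a fixed point carries two, with traces $\pm1$. The target is a product of matrix algebras. Hence $\Lambda$ is a finite product of matrix rings over the polynomial ring $\Rep SO_3(\C)\otimes\C=\C[\lambda]$.

In such a matrix ring, the ideal generated by an idempotent $f'$ equals its square. It is therefore zero or the whole ring, as the same is true for ideals of $\C[\lambda]$. So in each factor, $f\Lambda f'\Lambda f$ is $0$ or $f\Lambda f$. This proves 4.1(a).

\head{4.3. The ring $J_D$} Take $f=t_d$ and $f'=t_p$. By 3.2(a),
$$t_dJ_Dt_pJ_Dt_d=MM^*=A\,gg^*A.$$
By Claim 1, $\pi$ identifies the complexification of this ideal with the ideal generated by the variable $V(1)^2$ in the polynomial ring $\C[\epsilon][V(1)^2]$. That ideal differs from its square. So $J_D\otimes\C$ does not satisfy 4.1(a), and Theorem 4.1 is proved. \qed

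\medskip
Bezrukavnikov and Ostrik [BO] proved a weaker form of the conjecture, in which the stabilizers of the points of $Y$ may be centrally extended. Claim 1 exhibits the extension: $M$ is spanned by the representations of $\{\pm1\}\times SL_2(\C)$ that do not descend to $O_3(\C)$.

\end{document}
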